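# The minimum temperature of charged static black holes: de Sitter and anti-de Sitter from a single sharp inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arraut proposed that one Generalized Uncertainty Principle describes both the Schwarzschild–de Sitter and the Schwarzschild–anti-de Sitter black hole, including their common minimum surface gravity $\sqrt{|\Lambda|}$. We replace the infrared part of this analogy by a theorem. From the static Einstein–Maxwell equations we derive one sharp inequality, valid for every $\Lambda$, in every dimension $D\ge4$, and without any spatial symmetry. It bounds the surface gravity $\kappa$ from below by the mean curvature, redshift and electric potential of any mean-convex hypersurface enclosing the horizons. In four dimensions its de Sitter and anti-de Sitter limits both read $\kappa^2\ge|\Lambda|(1-\Phi^2)$, where $\Phi$ is the electric potential. For $\Lambda<0$ we assume that there is no charged ergoregion, and we show that equality singles out the coldest Reissner–Nordström–AdS black hole.

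## I. Introduction

Uncertainty relations with an ultraviolet and an infrared scale [1] are often used to model black hole temperatures. One takes

$$\Delta X\,\Delta P\ \ge\ \frac12+\frac{l_{pl}^2}{2}(\Delta P)^2+\frac{(\Delta X)^2}{2r_\Lambda^2},\tag{1}$$

and reads $\Delta P$ as the surface gravity and $\Delta X$ as the horizon radius [2]. The last term reproduces the Schwarzschild–anti-de Sitter (S-AdS) temperature. For Schwarzschild–de Sitter (S-dS) its sign is usually reversed [3]. Arraut [4] argued that no reversal is needed if time is normalized at the geodesic observer of Bousso and Hawking [5]. In his account, the minimum $\Delta P\simeq1/r_\Lambda$ of (1) explains both the Bousso–Hawking and the Hawking–Page [6] minimum temperatures.

This argument has three limitations. It rests on an analogy, and the sign that such analogies should give is still debated [7]. It covers only two explicit families of neutral spherical solutions. Finally, as we check in Section IX, S-dS does not actually lie on the curve defined by (1).

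Minimum temperatures are well known for spherical charged black holes, in cavities [8] and in AdS [9]. Much less has been proved without symmetry. The closest result is due to Harvie and Wang [10]. By inverse mean curvature flow they proved $\kappa\ge\sqrt{-\Lambda}$, with its equality case and with area bounds, for four-dimensional static vacua with round conformal infinity and at most one spherical horizon. For vacuum with $\Lambda>0$, Borghini and Mazzieri [11] bounded the largest surface gravity from below by the de Sitter value. The larger Nariai value serves in their work as the definition of a horizon of black hole type. Zaslavskii [12] argued that distorted vacuum cavities have a minimum temperature, but did not obtain its value. None of these results allows an electric field.

In this paper we prove a sharp temperature bound for charged static black holes enclosed by a wall of arbitrary shape, for any $\Lambda$ (Theorem 1). The number and topology of the horizons are unrestricted. We deduce the de Sitter minimum temperature, and we prove the anti-de Sitter one together with a uniqueness statement (Theorem 2). The boundary metric and boundary potential are arbitrary, as for the polarised black holes of [13]. The treatment is classical, so the term in $l_{pl}$ is not derived.

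The proof follows Frankel's argument [14] along a shortest curve from the horizon to the wall. The equality case follows Cheeger and Gromoll [15]. For static spaces such comparisons have been made in the optical metric $V^{-2}g$ [16]. The new step is to multiply this metric by a function of $V^2-\varphi^2$, chosen so that the comparison is sharp and the Maxwell terms have a favourable sign.

Section II fixes the setting and Section III reviews the spherical solutions. Sections IV and V develop the comparison argument, and Section VI proves the main inequality. Sections VII and VIII treat de Sitter and anti-de Sitter space. Section IX compares the two cases with (1), and Section X concludes.

## II. Horizons of a charged static black hole

Let $D=n+1\ge4$ and write

$$\Lambda=-\tfrac12n(n-1)\sigma,\qquad r_\Lambda^{-2}=n|\sigma| .$$

For $D=4$ this gives $r_\Lambda=|\Lambda|^{-1/2}$. The spacetime metric is $-V^2dt^2+g$, where $(M,g)$ is a connected $n$-manifold. The electric potential $\varphi$ is $\sqrt{2(n-2)/(n-1)}$ times the Gaussian one, with $G=1$. The field equations are

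$$\operatorname{div}(V^{-1}\nabla\varphi)=0,\qquad \Delta V=n\sigma V+\frac{|\nabla\varphi|^2}{V},\tag{2}$$

$$\operatorname{Ric}-\frac{\nabla^2V}{V}+\frac{\Delta V}{V}\,g=\frac{n-1}{n-2}\,\frac{|\nabla\varphi|^2g-d\varphi\otimes d\varphi}{V^2}.\tag{3}$$

The horizon $\mathcal H=\{V=0\}$ is a nonempty compact union of components of $\partial M$, and $V>0$ elsewhere. The fields are smooth up to $\mathcal H$. We assume that $\nabla V\neq0$ and $\varphi=0$ on $\mathcal H$, and that the electric field $\nabla\varphi/V$ is bounded there. Thus all horizons are nondegenerate and at the same potential. We put

$$\kappa=\max_{\mathcal H}|\nabla V| ,$$

so that $\kappa/2\pi$ is the temperature of the hottest horizon.

We use the combination $u=V^2-\varphi^2$, familiar from electrostatic uniqueness theory [17]. By (2),

$$\operatorname{div}(V^{-1}\nabla u)=2n\sigma V.\tag{4}$$

We say that there is *no charged ergoregion* if

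$$u>0\quad\text{on } M\setminus\mathcal H.\tag{5}$$

This means that extremal test charges have positive energy relative to the horizon. It is an electric counterpart of the Hawking–Reall condition [18]. It holds trivially when $\varphi=0$, and it holds for every nondegenerate Reissner–Nordström–AdS exterior. If $\Lambda\ge0$, $M$ is compact and $u>0$ on $\partial M\setminus\mathcal H$, then (5) follows from (4) and the strong minimum principle.

For a hypersurface with unit normal $\nu$ and mean curvature $H=\operatorname{div}\nu$, define

$$\theta=\frac HV,\qquad p=\frac{\partial_\nu u}{V}.$$

Since $\varphi=O(V^2)$ near $\mathcal H$, the function $\sqrt u$ is a smooth defining function of $\mathcal H$. The hypersurfaces $\Sigma_\varepsilon=\{u=\varepsilon\}$ therefore have bounded $H$. With $\nu$ pointing away from $\mathcal H$, they satisfy

$$u\theta=o(1),\qquad p=2|\nabla V|+o(1)\qquad(\varepsilon\to0).\tag{6}$$

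## III. The minimum temperature of the spherical solutions

Given $\kappa,r_0>0$, set $\mu=r_0^{n-1}(\kappa-\sigma r_0)$ and

$$F(r)=\sigma r^2+\frac{2\kappa r_0-n\sigma r_0^2}{n-2}-\frac{2\mu\,r^{2-n}}{n-2},\qquad P=F'=2\sigma r+2\mu r^{1-n}.\tag{7}$$

Then $F(r_0)=0$, $P(r_0)=2\kappa$, and $P'=2n\sigma-(n-1)P/r$. The Reissner–Nordström–(A)dS solutions are

$$\varphi=\Phi\left[1-(r_0/r)^{n-2}\right],\qquad V^2=F+\varphi^2,\qquad g=\frac{dr^2}{V^2}+r^2h.\tag{8}$$

Here $\operatorname{Ric}_h=(n-2)k\,h$, and

$$2\kappa r_0=(n-2)(k-\Phi^2)+n\sigma r_0^2.\tag{9}$$

On the hypersurfaces $r=\text{const}$ we have $u=F$, $p=P$ and $\theta=(n-1)/r$, whatever the charge.

Place a wall at $r=R$ and write $x=r_0/R$. The largest value that $u$ can take on the wall at surface gravity $\kappa$ is

$$\mathcal M(\kappa,R)=\max_{0\le x\le1}\left\{2\kappa R\,\frac{x-x^{n-1}}{n-2}+\sigma R^2\left(1-\frac{nx^2-2x^n}{n-2}\right)\right\}.\tag{10}$$

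The expression in braces increases at $x=0$ and decreases to zero at $x=1$. So the maximum is positive and interior, and $\mathcal M$ is continuous and strictly increasing in $\kappa$. With $y_0=(r_0/R)^{n-2}$, a maximizer satisfies

$$\kappa\,[1-(n-1)y_0]=n\sigma r_0(1-y_0).\tag{11}$$

Hence $\kappa-n\sigma r_0=(n-2)\kappa y_0/(1-y_0)>0$, and so $\mu>0$.

For $\sigma>0$ we also allow $R=\infty$. Then $y_0=0$, equation (11) reads $\kappa=n\sigma r_0$, and again $\mu>0$.

## IV. A comparison principle without symmetry

Let $N(u)>0$ be a smooth function and let $\psi=\log N$. We measure distances in the metric

$$\tilde g=(N/V)^2g .$$

Let $\tau$ be a smooth function with $|\nabla\tau|=N/V$, for instance a $\tilde g$-distance. On its level sets, with $\nu=\nabla\tau/|\nabla\tau|$, define

$$Z=\theta+\psi_up=\frac{\operatorname{div}(V\nabla\tau)}{VN}.\tag{12}$$

Subscripts $u$ denote derivatives. The first expression defines $Z$ on any oriented hypersurface. Below, a dot means $V^{-1}\partial_\nu$, bars denote operators on the level sets, and $A$ is their second fundamental form, with trace-free part $A^\circ$.

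The level sets move with normal speed $\eta=Ve^{-\psi}$, so

$$\partial_\nu H=-\frac{\bar\Delta\eta}{\eta}-|A|^2-\operatorname{Ric}(\nu,\nu).$$

We split $\Delta V=\nabla^2V(\nu,\nu)+H\partial_\nu V+\bar\Delta V$. Then (3) gives

$$\operatorname{Ric}(\nu,\nu)=-\frac{H\partial_\nu V+\bar\Delta V}{V}+\frac{n-1}{n-2}\,\frac{|\bar\nabla\varphi|^2}{V^2}.$$

The terms in $\bar\Delta V$ cancel, and we obtain

$$V^2\dot\theta=\bar\Delta\psi-|\bar\nabla\psi|^2+\frac{\langle\bar\nabla V^2,\bar\nabla\psi\rangle}{V^2}-|A|^2-\frac{n-1}{n-2}\,\frac{|\bar\nabla\varphi|^2}{V^2}.$$

A tangential vector field $X$ satisfies $\operatorname{div}X=\eta^{-1}\overline{\operatorname{div}}(\eta X)$. Applying this to $V^{-1}\nabla u=p\nu+V^{-1}\bar\nabla u$, equation (4) becomes

$$V^2\dot p=V^2(2n\sigma-\theta p)-\bar\Delta u+\langle\bar\nabla\psi,\bar\nabla u\rangle .$$

In $\dot Z=\dot\theta+\psi_u\dot p+\psi_{uu}p^2$ the terms in $\bar\Delta u$ cancel as well. Using $V^2=u+\varphi^2$ and completing a square, we find

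$$\dot Z=K(u,\theta,p)-\frac{|A^\circ|^2}{V^2}-\frac{\mathcal G}{V^4},\tag{13}$$

where

$$K=-\frac{\theta^2}{n-1}+\psi_u(2n\sigma-\theta p)+\psi_{uu}p^2,$$

$$\mathcal G=\left|\bar\nabla\varphi-\varphi\psi_u\bar\nabla u\right|^2+\frac{|\bar\nabla\varphi|^2}{n-2}-\left[(u\psi_u)_u+\varphi^2\frac{N_{uu}}{N}\right]|\bar\nabla u|^2 .$$

The electric field now appears only in $\mathcal G$.

We call a pair of smooth functions $N(u)>0$ and $Y(u)$ a *barrier* if

$$N_{uu}\le0,\qquad (u\psi_u)_u\le0,\qquad B(u,p):=K(u,Y-\psi_up,p)-Y_up\le0\quad\text{for all }p\in\mathbb R.\tag{14}$$

The first two conditions give $\mathcal G\ge0$. By the third, $\dot Z-\dot Y\le C|Z-Y|$ along any compact arc of a gradient line of $\tau$. Gronwall's inequality then gives the following rule:

> **(R)** The inequality $Z<Y$ propagates forwards along gradient lines, and $Z>Y$ propagates backwards.

**Lemma 1.** *Let $\Omega\subset M\setminus\mathcal H$ be a compact region with boundary $\Sigma\sqcup W$, and suppose that some curve in $\Omega$ joins $\Sigma$ to $W$. Orient $\Sigma$ into $\Omega$ and $W$ out of $\Omega$. No barrier defined on $u(\Omega)$ satisfies both $Z<Y$ on $\Sigma$ and $Z>Y$ on $W$.*

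*Proof.* Take a $\tilde g$-shortest curve from $\Sigma$ to $W$. It is a geodesic, and it meets the boundary only at its ends, orthogonally. Let $\tau$ and $d$ be the $\tilde g$-distances from $\Sigma$ and from $W$. At an interior point of the curve both are smooth, and $\tau+d$ has a minimum there. Hence $\operatorname{div}(V\nabla(\tau+d))\ge0$ at that point.

Now apply (R) to $\tau$ and to $-d$. By (12),

$$\operatorname{div}(V\nabla\tau)<VNY,\qquad \operatorname{div}(V\nabla d)<-VNY .$$

Adding these gives a contradiction. ∎

## V. The barrier of the coldest spherical black hole

Take $(\kappa,r_0,R)$ satisfying (11), where $R=\infty$ is allowed if $\sigma>0$. For $r_0\le r\le R$ put $y=(r/R)^{n-2}$ and

$$w=\frac{1-y}{r},\qquad N=\frac{2n\sigma r(1-y)-P\,[1-(n-1)y]}{n-1},\qquad Y=\frac{n-1}{r}+\frac{wP}{N}.\tag{15}$$

**Lemma 2.** *The function $P$ is positive on $[r_0,R]$. Regarded as functions of $u=F(r)$, the pair $(N,Y)$ is a barrier. Moreover, $(u\psi_u)_u<0$ for $r_0<r<R$, and $B$ vanishes only at $p=P$. As $u\to0$,*

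$$u\psi_u\to1,\qquad uY\to2\kappa.\tag{16}$$

*Proof.* Equation (11) says that $N(r_0)=0$. Differentiating (15) gives $N'=wP$.

If $\sigma\ge0$, then $P>0$ because $\mu>0$. If $\sigma<0$ and $P$ had a first zero $r_1\le R$, then (15) would give $N(r_1)\le0$. But $N(r_1)=\int_{r_0}^{r_1}wP\,dr>0$. So $P>0$ in all cases, and $N>0$ for $r>r_0$. It follows that

$$N_u=w\ge0,\qquad N_{uu}=w'/P<0,$$

and also that (16) holds.

*The condition on $B$.* The definition of $N$ can be rewritten as

$$\frac{(n-1)N}{r^2}=2n\sigma w-P\left(w'+\frac{2w}{r}\right).\tag{17}$$

At $p=P$ we have $Y-\psi_up=(n-1)/r$, and $K=dY/dr=Y_uP$. So $B(u,P)=0$. Using this value of $Y_u$, we compute

$$\partial_pB(u,P)=\frac{2\psi_u}{r}+(\psi_{uu}+\psi_u^2)P+\frac{n-1}{r^2P}-\frac{2n\sigma\psi_u}{P}.$$

Since $\psi_u=w/N$ and $(\psi_{uu}+\psi_u^2)P=w'/N$, this vanishes by (17). As $B$ is quadratic in $p$,

$$B=\left(\frac{N_{uu}}{N}-\frac{\psi_u^2}{n-1}\right)(p-P)^2\le0 .$$

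*The condition on $u\psi_u$.* Define

$$\beta=u\psi_u,\qquad \xi=\frac{F}{rP},\qquad m=-\frac{rw'}{w}=\frac{1+(n-3)y}{1-y}\ge1,\qquad q=\frac{2n\sigma r}{P}.$$

Since $\mu>0$, we have $q<n$. With $s=\log u$,

$$\beta_s=-\beta\,(\beta+m\xi-1),$$

$$\xi_s=\xi\,[1+(n-2-q)\xi]>\xi(1-2\xi),$$

$$m_s=\xi(m-1)(m+n-3)\ge\xi m(m-1).$$

The last two lines give

$$(m\xi)_s>m\xi\,[1-(3-m)\xi].\tag{18}$$

Equation (17) also yields

$$\beta=\frac{(n-1)\xi}{q+m-2}>\frac{(n-1)\xi}{n+m-2}\ge\frac{\xi}{m}.\tag{19}$$

We must show that $E=\beta+m\xi-1$ is positive. For small $u$ we have $\beta=1-m\xi/2+O(u^2)$, so $E>0$ there. Suppose that $E$ has a first zero in $(r_0,R)$. At that point $\beta_s=0$, and (19) gives $\xi(m+1/m)<1$. For $m\ge1$,

$$m+\frac1m-(3-m)=\frac{(2m-1)(m-1)}{m}\ge0 .$$

Hence $(3-m)\xi<1$, and (18) gives $E_s>0$. This is impossible at a first zero. ∎

## VI. A single expression for every value of $\Lambda$

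**Theorem 1.** *Let $M$ be compact, with $\partial M=\mathcal H\sqcup W$ and $W$ nonempty. If $\Lambda<0$, assume (5). Suppose that for some constants $U,R>0$ the wall $W$, with its outward normal, satisfies*

$$V^2-\varphi^2\ge U,\qquad H\ge\frac{(n-1)V}{R}.$$

*Then*

$$U\le\mathcal M(\kappa,R).\tag{20}$$

*For all $\kappa$, $R$ and $\Lambda$, equality is attained by Reissner–Nordström–(A)dS cavities with any prescribed wall potential.*

*Proof.* Equality holds for the solution (8) with the maximizing $r_0$ and any $\Phi$.

To prove (20), recall that (5) holds for either sign of $\Lambda$. Suppose that (20) fails. Choose $\kappa_1>\kappa$ and $R_1>R$ such that $U_1:=\mathcal M(\kappa_1,R_1)<U$. Let $(N,Y)$ be the corresponding barrier, defined on $(0,U_1]$. It satisfies

$$Y\ge\frac{n-1}{R_1},\qquad Y(U_1)=\frac{n-1}{R_1},\qquad \psi_u(U_1)=0.$$

By (6) and (16), we can fix a small $\varepsilon<U_1$ such that $Z<Y$ on $\Sigma_\varepsilon$.

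We now extend the barrier to all $u\ge\varepsilon$. For $0<\delta\ll\varepsilon$ let

$$v(u)=-\delta\log\left(e^{-u/\delta}+e^{-U_1/\delta}\right),\qquad \chi=v_u\in(0,1),\qquad \chi_u=-\frac{\chi(1-\chi)}{\delta}.$$

Then $\varepsilon/2\le v<\min(u,U_1)$. Put $\hat N=N\circ v$ and $\hat Y=Y\circ v$. In the next formulas, unhatted functions are evaluated at $v$.

The function $\hat N$ is concave, because $N$ is concave and nondecreasing. Since $\psi_{uu}\le-\psi_u/v\le-\psi_u/u$, we also have

$$(u\hat\psi_u)_u\le\chi(1-\chi)\,\psi_u\,(1-u/\delta)\le0 .$$

Substitution in the definition of $B$ gives

$$\hat B(u,p)=B(v,\chi p)-(1-\chi)\,\psi_u\left(2n\sigma+\frac{\chi p^2}{\delta}\right).$$

If the last bracket is nonnegative, then $\hat B\le0$. Otherwise $\sigma<0$ and $|\chi p|<\sqrt{2n|\sigma|\delta}$. In that case we use $B(v,0)=-Y^2/(n-1)-2n|\sigma|\psi_u$ to get

$$\hat B\le B(v,0)+2n|\sigma|\psi_u+O(\sqrt\delta)=-\frac{Y^2}{n-1}+O(\sqrt\delta).$$

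The error is uniform for $v\in[\varepsilon/2,U_1]$, so $\hat B<0$ when $\delta$ is small. Thus $(\hat N,\hat Y)$ is a barrier on $[\varepsilon,\infty)$.

Let $\delta\to0$. On $\Sigma_\varepsilon$ we have $\hat Z-\hat Y\to Z-Y<0$. On $W$, where $u>U_1$, we have $\hat Z-\hat Y\to\theta-(n-1)/R_1>0$. Both limits are uniform. This contradicts Lemma 1 for $\Omega=\{u\ge\varepsilon\}$. ∎

In four dimensions (20) is equivalent to

$$\kappa R\ \ge\ \inf_{0<x<1}\frac{U+\tfrac13\Lambda R^2(1-x)^2(1+2x)}{2x(1-x)}.\tag{21}$$

## VII. Interpretation: flat and de Sitter space

Inequality (21) is an uncertainty relation between two independently defined quantities: the surface gravity $\kappa$ and the size $R$ of the enclosure. Neither $V$ nor $\varphi$ has to be constant on the wall.

For $\Lambda=0$ the maximum in (10) is at $x^{n-2}=1/(n-1)$. We obtain

$$\kappa R\ge\tfrac12\,(n-1)^{\frac{n-1}{n-2}}\,U .$$

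For example, take a mean-convex four-dimensional cavity with $V=1$ and $\varphi=\Phi$ on the wall, where $|\Phi|<1$. Whatever its shape, its wall temperature obeys $2\pi T\ge(1-\Phi^2)\min_WH$.

For $\Lambda>0$ the bound stays positive however large the enclosure is.

**Corollary.** *Let $\Lambda>0$ and let $M$ be compact with $\partial M=\mathcal H\sqcup W$. If $H>0$ on $W$, then*

$$\kappa^2>\frac{1}{r_\Lambda^2}\,\min_W\,(V^2-\varphi^2).\tag{22}$$

*The constant is optimal.*

*Proof.* We may assume that $U=\min_Wu$ is positive. By compactness, Theorem 1 applies with some finite $R$. For the maximizing $r_0$, Lemma 2 gives $P>0$, so $F''<2n\sigma=-2/r_\Lambda^2$ on $[r_0,R]$. With $\lambda=R-r_0$, it follows that

$$U\le\mathcal M(\kappa,R)<2\kappa\lambda-\frac{\lambda^2}{r_\Lambda^2}\le\kappa^2r_\Lambda^2.\tag{23}$$

To see that the constant is optimal, take (8) with $R-r_0=\kappa r_\Lambda^2$ and let $R\to\infty$. The equation for $F$ tends to $F''=-2/r_\Lambda^2$, so $F(R)\to\kappa^2r_\Lambda^2$. The limiting geometry is the charged Nariai solution. ∎

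In S-dS the sphere of geodesic observers has $H>0$. Setting $V=1$ on it, (22) gives the Bousso–Hawking bound $\kappa>1/r_\Lambda$. The corollary shows that the bound needs only a mean-convex enclosure, and that the observers need not be geodesic.

Some such hypothesis is necessary. The horizon of empty de Sitter space has $\kappa=1/(\sqrt n\,r_\Lambda)$ when $\max V=1$.

## VIII. The anti-de Sitter temperature

Let $\sigma=\ell^{-2}>0$. For a finite wall, we drop the negative last term of (7) in (20) and obtain

$$(n-2)(U-\sigma R^2)<2\kappa r_0-\frac{r_0^2}{r_\Lambda^2}\le\kappa^2r_\Lambda^2.\tag{24}$$

We now take the wall to infinity. Let $\partial M=\mathcal H$, and let $M$ be conformally compact with boundary metric $-dt^2+\ell^2h$. Here $h$ is any metric on a closed manifold, and we write its scalar curvature as $(n-1)(n-2)k$. Both $k$ and the boundary potential $\Phi$ may vary from point to point.

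We assume the usual Fefferman–Graham expansion [19], which the Maxwell field does not affect at this order:

$$g=\frac{\ell^2}{z^2}\,(dz^2+h_z),\qquad V=\frac1z\left(1+\frac k4z^2+o(z^2)\right),$$

$$\sqrt{\frac{\det h_z}{\det h}}=1-\frac{(n-1)k}{4}z^2+o(z^2),\qquad \varphi=\Phi+o(1).$$

The remainders are uniform and keep their order under $z\partial_z$. On $S_z=\{z=\text{const}\}$, oriented towards infinity, put $\rho=(n-1)/\theta$. The expansion gives

$$u=\sigma\rho^2+k-\Phi^2+o(1),\qquad p=2\sigma\rho+o(1/\rho).\tag{25}$$

**Theorem 2.** *Under these assumptions and (5),*

$$\kappa^2\ \ge\ \frac{n-2}{r_\Lambda^2}\,\min\,(k-\Phi^2).\tag{26}$$

*Equality holds if and only if the solution is the Reissner–Nordström–AdS black hole (8), with $h$ Einstein and $r_0=\kappa r_\Lambda^2$.*

*Proof of the inequality.* We may assume that $k_*=\min(k-\Phi^2)$ is positive. Put $\kappa_*=\sqrt{(n-2)k_*}/r_\Lambda$.

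For $\kappa_1>0$, consider the barrier of Lemma 2 with $R=\infty$ and surface gravity $\kappa_1$. It is defined for all $u>0$, and

$$N_u=\frac1r,\qquad N=2\sigma r+O(r^{1-n}),\qquad NY=2n\sigma,\qquad u=\sigma r^2+k_1+o(1),$$

where $k_1=\kappa_1^2r_\Lambda^2/(n-2)$. On $S_z$, equation (25) gives $\sigma(r^2-\rho^2)=k-\Phi^2-k_1+o(1)$. Therefore

$$N(Z-Y)=2\sigma\left[(n-1)\frac r\rho+\frac\rho r-n\right]+o(\rho^{-2})=\frac{(n-2)(k-\Phi^2-k_1)+o(1)}{\rho^2}.$$

Together with (6) and (16), this gives two statements:

- (a) If $\kappa_1>\kappa$, then $Z<Y$ on $\Sigma_\varepsilon$ for small $\varepsilon$.
- (b) If $\kappa_1<\kappa_*$, then $Z>Y$ on $S_z$ for small $z$.

If $\kappa<\kappa_*$, both hold for the same $\kappa_1$, contradicting Lemma 1. This proves (26).

*Proof of the equality case.* By (9), the stated solutions give equality. Conversely, suppose that $\kappa=\kappa_*$, and let $(N,Y)$ be the barrier for $\kappa_1=\kappa$.

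Choose $\kappa_j^+\downarrow\kappa$ and $\kappa_j^-\uparrow\kappa$. The corresponding barriers $(N_j^\pm,Y_j^\pm)$ converge smoothly to $(N,Y)$ on compact subsets of $(0,\infty)$. Denote their metrics by $\tilde g_j^\pm$. Choose $\varepsilon_j,z_j\to0$ so that (a) holds for $\kappa_j^+$ and (b) holds for $\kappa_j^-$.

Let $\tau_j^\pm$ be the $\tilde g_j^\pm$-distance from $\Sigma_{\varepsilon_j}$. Let $d_j$ be the $\tilde g_j^-$-distance from $S_{z_j}$, and put $b_j=d_j-\min_{\Sigma_{\varepsilon_j}}d_j$.

We have $N_j^\pm\le Cu$, so the collar $\{u\le\varepsilon\}$ has width $O(\varepsilon)$ in all these metrics. Near infinity they are uniformly equivalent to $g$. Hence both sequences $\tau_j^\pm$ converge locally uniformly to the $\tilde g$-distance $\tau$ from $\mathcal H$.

By the triangle inequality, $\tau_j^-+b_j\ge0$. Equality holds along a shortest curve from $\Sigma_{\varepsilon_j}$ to $S_{z_j}$, and this curve crosses the compact set $\{u=1\}$. The $b_j$ are locally uniformly Lipschitz. So a subsequence converges to a function $b$ with $\tau+b\ge0$, and with equality at some point of $M\setminus\mathcal H$.

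Apply (R) to $\tau_j^+$. Apply it also to $-d_j$ on the set $\{b_j<0\}$, where shortest curves from $S_{z_j}$ avoid $\Sigma_{\varepsilon_j}$. Distance functions are locally semiconcave, so the resulting inequalities hold across the cut locus in the sense of distributions, as in [15]. In the limit,

$$\operatorname{div}(V\nabla\tau)\le VNY\ \ \text{on } M\setminus\mathcal H,\qquad \operatorname{div}(V\nabla b)\le-VNY\ \ \text{on }\{b<0\}.$$

At any zero of $\tau+b$ in $M\setminus\mathcal H$ we have $b<0$, so $\tau+b$ is a weak supersolution nearby. By the strong minimum principle [20], the zero set is open. It is also closed and nonempty, so $\tau+b\equiv0$. Thus $\operatorname{div}(V\nabla\tau)=VNY$, the function $\tau$ is smooth, and $Z\equiv Y$.

Equation (13) now gives $0=B-|A^\circ|^2/V^2-\mathcal G/V^4$, so all three terms vanish. By Lemma 2,

$$A^\circ=0,\qquad \bar\nabla u=\bar\nabla\varphi=0,\qquad p=P,\qquad \theta=\frac{n-1}{r}.$$

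The function $r=F^{-1}(u)$ therefore satisfies $\nabla r=V\nu$. It is a proper submersion of the connected manifold $M\setminus\mathcal H$ onto $(r_0,\infty)$. Its level sets are connected and umbilic, with $H=(n-1)V/r$, and $V$ and $\varphi$ are constant on each of them. It follows that $g=dr^2/V^2+r^2h$.

The Maxwell equation gives $\varphi$ as in (8), and $V^2=F+\varphi^2$. The tangential part of (3) forces $h$ to be Einstein. ∎

For $n=3$, $\varphi=0$ and a round boundary, Theorem 2 reduces to the surface gravity bound and equality case of [10]. In general it shows that the grand canonical minimum temperature found in [9] for spherical solutions holds without symmetry.

## IX. A comparison between the dS and AdS temperatures

Inequalities (23) and (24) both have the form

$$\kappa\,\Delta X\ \ge\ \frac a2+\frac{(\Delta X)^2}{2r_\Lambda^2},\tag{27}$$

with a positive infrared term. The two cases differ in the meaning of $\Delta X$:

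| | $\Delta X$ | $a$ | Solutions with equality |
|---|---|---|---|
| $\Lambda<0$ | horizon radius $r_0$ | $(n-2)(U-\sigma R^2)$ | Reissner–Nordström–AdS, wall at infinity |
| $\Lambda>0$ | affine distance $R-r_0$ from horizon to wall | $U$ | charged Nariai |

This explains why the sign need not be reversed, as proposed in [4]. For a general black hole, $\Delta X$ in (27) is a length of the spherical comparison solution, and the invariant content of (27) is the lower bound on $\kappa$.

Now take $D=4$ and a uniform potential $\Phi$. Normalize time by $V=1$ on the wall if $\Lambda>0$, and by the unit sphere at infinity if $\Lambda<0$. Then (22) and (26) both give

$$\kappa^2\ge|\Lambda|\,(1-\Phi^2).$$

In higher dimensions the two sharp bounds on $\kappa^2$ differ by the factor $D-3$. With these normalizations, the coincidence of minimum temperatures noted in [4] is special to four dimensions.

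The choice $\Delta X=r_H$ made in [4] is not exact for S-dS. Let $D=4$ and $s=\Lambda r_H^2\in(0,1)$. The Bousso–Hawking surface gravity is

$$\kappa=\frac{1-s}{2r_HV_{\max}},\qquad V_{\max}^2=1-\left(\frac{s(3-s)^2}{4}\right)^{1/3}.$$

Saturating (1) with $l_{pl}=0$ gives $(1+s)/2r_H$ instead. The true value is larger exactly when $(3-s)(1+s)^3>16s$. Since

$$(3-s)(1+s)^3-16s=(1-s)^3(3+s)>0,$$

every nondegenerate S-dS black hole lies strictly above that curve.

## X. Conclusions

We have proved one sharp inequality, (20), for static charged black holes with any cosmological constant, in any dimension $D\ge4$, and without symmetry. Its de Sitter and anti-de Sitter limits are the charged versions of the Bousso–Hawking and Hawking–Page minimum temperatures. In the anti-de Sitter case, only the coldest Reissner–Nordström black hole attains the minimum. The infrared scale in (1) is therefore a consequence of the classical field equations.

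Several questions remain open. We do not know whether condition (5) can be dropped when $\Lambda<0$ and $\varphi\neq0$. Rotating black holes and horizons at different potentials are not covered. Finally, exact classical solutions saturate our bounds, so a Planck-length term like the one in (1) would have to come from outside classical Einstein–Maxwell theory.
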